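\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Dr}{D_{\mathrm{rec}}}
\newcommand{\ud}{\,\mathrm{d}}

\title{Degree of Recurrence of Generic Local Diffeomorphisms:\\ a Short Proof}
\author{Claude}
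\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a map of the torus is rounded to a uniform grid, what proportion of the grid is periodic? Guih\'eneuf proved that this proportion tends to $0$ with the mesh for generic $C^1$ diffeomorphisms, for generic conservative $C^r$ diffeomorphisms and for generic $C^r$ expanding maps of the circle, with a different argument for each class. We give one short and elementary proof for all three. If the conclusion failed, a certain bounded function would strictly decrease along the orbits of an invariant measure. The proof applies to generic $C^r$ local diffeomorphisms in every dimension, so it also settles the two cases that Guih\'eneuf left open.
\end{abstract}

\section{Introduction}

A computer that iterates a map $f$ of the torus $\T^n=\R^n/\Z^n$ with a fixed precision is really iterating a map of a finite set. This finite map may merge orbits, even when $f$ is invertible. We are interested in how much of the finite set survives these mergers.

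\begin{definition}
Let $E_N=(\frac1N\Z^n)/\Z^n$. The \emph{discretization} $f_N:E_N\to E_N$ sends $x$ to a point of $E_N$ nearest to $f(x)$, ties being broken arbitrarily. Its \emph{degree of recurrence} $\Dr(f_N)$ is the proportion of points of $E_N$ that are periodic under $f_N$. The \emph{rates of injectivity} are
\[
\tau^k(f_N)=\frac{\card\big(f_N^k(E_N)\big)}{\card(E_N)},
\qquad
\tau^\infty(f)=\lim_{k\to\infty}\ \limsup_{N\to\infty}\ \tau^k(f_N).
\]
\end{definition}

A periodic point belongs to every image $f_N^k(E_N)$, so
\begin{equation}\label{EqRec}
\limsup_{N\to\infty}\Dr(f_N)\le\tau^\infty(f).
\end{equation}

We call a property \emph{generic} in a Baire space if it holds outside a meagre set. For a generic conservative (that is, Lebesgue measure preserving) homeomorphism of $\T^n$, $n\ge2$, results of Miernowski and Guih\'eneuf show that every point of $[0,1]$ is a limit point of $\Dr(f_N)$; see the introduction of \cite{G19}. The main theorem of \cite{G19} says that differentiable maps behave quite differently.

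\begin{theorem}[Guih\'eneuf]\label{ThG}
Let $n\ge2$ and $r\in[1,+\infty]$. Then $\Dr(f_N)\to0$ for a generic $C^1$ diffeomorphism of $\T^n$, for a generic conservative $C^r$ diffeomorphism of $\T^n$, and for a generic $C^r$ expanding map of the circle.
\end{theorem}

In \cite{G19}, the first case is deduced from a theorem of Avila and Bochi \cite{AB}. The second combines a local-global formula, Thom's transversality theorem and a theorem on sequences of matrices, which is proved with model sets and an induction on intersections of cubes in high dimension. The third uses percolation on a tree and the convergence of the iterates of the transfer operator. Two cases are left as questions when $r>1$: generic $C^r$ diffeomorphisms with no conservation constraint, and generic $C^r$ expanding maps in dimension $n\ge2$.
\bigskip

We treat all five cases with one argument. Let $\Loc^r(\T^n)$ be the space of $C^r$ local diffeomorphisms of $\T^n$ and $\Diff^r(\T^n,\Leb)$ the space of conservative $C^r$ diffeomorphisms, both with the $C^r$ topology. The number $r$ need not be an integer.

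\begin{maintheorem}\label{ThA}
Let $r\in[1,+\infty]$, and let $f$ be either
\begin{itemize}
\item a generic element of $\Loc^r(\T^n)$, with $n\ge1$; or
\item a generic element of $\Diff^r(\T^n,\Leb)$, with $n\ge2$.
\end{itemize}
Then $\tau^\infty(f)=0$, and hence $\Dr(f_N)\to0$ as $N\to\infty$.
\end{maintheorem}

The diffeomorphisms and the expanding maps form open subsets of $\Loc^r(\T^n)$. So Theorem~\ref{ThA} contains Theorem~\ref{ThG} and answers both questions.

Genericity is only needed to secure an explicit condition on the differentials. For $f\in\Loc^1(\T^n)$, the \emph{tree} of a point $y$ has the points of $f^{-j}(y)$ as its vertices of depth $j$, for $j\ge1$. A point that occurs at several depths counts as several vertices. For a vertex $x$ of depth $j$ we write
\[
J_x=(Df^j_x)^{-1}.
\]

\begin{definition}
The point $y$ is \emph{resonant} if there are a vector $e$ of the canonical basis of $\R^n$ and vectors $m_x\in\Z^n$, indexed by finitely many vertices of its tree and not all zero, such that
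\begin{equation}\label{EqRes}
\sum_x\langle m_x,J_xe\rangle\in\Z.
\end{equation}
The map $f$ is \emph{nonresonant} if its resonant points form a Lebesgue null set.
\end{definition}

\begin{maintheorem}\label{ThB}
Every nonresonant $f\in\Loc^1(\T^n)$ satisfies $\tau^\infty(f)=0$.
\end{maintheorem}

Here is the idea. Magnify the grid $N$ times around each vertex of the tree of a grid point $y$. One sees translates of $\Z^n$, which become independent and uniformly distributed as $N\to\infty$. In this limit, the points near $y$ that have an infinite past form a random union of unit cubes, of some density $\rho(y)$, and $\tau^\infty(f)\le\int\rho$. A union bound shows that the cubes do not overlap and that $\rho$ is an invariant density. Now let $K(y)$ be the largest size of a subset of $\Z^n$ that almost surely meets the random set at most once. Then $K\rho\le1$. Pulling such a subset back by the differential shows that $K\rho$ strictly decreases along orbits. An invariant measure does not allow this, so $\rho=0$.
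\bigskip

Several ingredients come from earlier work. The reduction \eqref{EqRec} and the use of equidistribution along the tree are taken from \cite{G19}; for circle maps see also Flockermann's thesis \cite{F}. The random description of the preimages of a grid point goes back to Vladimirov \cite{V} for nonresonant linear maps, where their normalized number is shown to be a martingale, and to Diamond and Vladimirov \cite{DV} for smooth invertible maps. Bounding a density by counting disjoint translates is an idea used in \cite{G16} and \cite{G19}, and the latter identifies multiple tilings as the obstruction to a loss of injectivity. The Fourier test for lattice tilings is classical \cite{K}, and our union bound is in the spirit of the mass transport principle \cite{BLPS}.

What we add is to pass to infinite time before making any estimate, and to use the function $K\rho$. This removes the quantitative estimates and the distinction between cases. No result of the papers just cited is used in the proofs. We do not reprove the exact local-global formula or the theorem on sequences of matrices of \cite{G19}, and we obtain no speed of convergence.

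Section~\ref{SecLin} shows that $\rho=0$, Section~\ref{SecLG} that $\tau^\infty(f)\le\int\rho$, and Section~\ref{SecGen} that generic maps are nonresonant. These three statements are put together in Section~\ref{SecEnd}.

\section{Discretizations of linear maps on random lattices}\label{SecLin}

We start with the local picture, in which $f$ is replaced by its differentials. Fix $f\in\Loc^1(\T^n)$ and put $Q=[-1/2,1/2]^n$. Given $y\in\T^n$, attach to each vertex $x$ of its tree the set $L_x=u_x+\Z^n\subset\R^n$, where the $u_x$ are independent and uniformly distributed in $\T^n$.

\begin{definition}
A \emph{chain} of length $k\le\infty$ starting at $w_0\in\R^n$ consists of a backward orbit $x_0=y,x_1,x_2,\dots$, with $f(x_j)=x_{j-1}$, and of vectors $w_j$ such that
\[
w_j\in L_{x_j}\qquad\text{and}\qquad Df_{x_j}w_j\in w_{j-1}+Q
\]
for all integers $1\le j\le k$. We denote by $R_y^k$ the random set of starting points of chains of length $k$, and we set
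\[
R_y=R_y^\infty,\qquad \rho_k(y)=\Prob(0\in R_y^k),\qquad \rho(y)=\Prob(0\in R_y).
\]
\end{definition}

\begin{theorem}\label{ThZero}
Suppose that for almost every $x$, all the entries of $Df_x^{-1}$ are irrational. Then $\rho=0$ almost everywhere.
\end{theorem}

\subsection{First properties of the random sets}

To handle all the trees at once, we label their vertices. We use the same letter for a point of $\R^n$ and its class in $\T^n$. The map $f$ is a covering, with $d\ge1$ sheets say, and $\R^n$ is simply connected. So there are $C^1$ maps $\psi_1,\dots,\psi_d:\R^n\to\R^n$ such that $\psi_1(y),\dots,\psi_d(y)$ represent the $d$ preimages of $y$, for every $y$. For a nonempty word $\omega=i_1\dots i_j$ in the letters $1,\dots,d$, let $\psi_\omega=\psi_{i_j}\circ\dots\circ\psi_{i_1}$. The vertices of the tree of $y$ are the points $x=\psi_\omega(y)$, and $J_x=D\psi_\omega(y)$. The family $(u_x)$ becomes an element $u=(u_\omega)$ of a compact metrizable group $\U$, the product of one copy of $\T^n$ for each word, and $\Prob$ is the Haar measure of $\U$.

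We will use three properties.

\begin{enumerate}[(a)]
\item \emph{Closedness.} For finite $k$, the set of $(y,u,w)\in\R^n\times\U\times\R^n$ with $w\in R_y^k$ is closed. Indeed, chains are defined by closed conditions, and they remain bounded when $w$ does. A finite chain has only finitely many extensions by one step, so K\"onig's lemma gives $R_y=\bigcap_kR_y^k$. Hence $\rho_k$ decreases to $\rho$, and the probabilities considered below are Borel functions of $y$.

\item \emph{Invariance.} Let $a\in\R^n$. Replacing each $L_x$ by $L_x+J_xa$ preserves $\Prob$ and turns $R_y$ into $R_y+a$. So the law of $R_y$ is translation invariant. In particular $\Prob(w\in R_y)=\rho(y)$ for every $w\in\R^n$.

\item \emph{Recursion.} Separating the first step of a chain gives
\[
R_y=\bigcup_{x\in f^{-1}(y)}\big(Df_x(L_x\cap R_x)+Q\big),
\]
where $R_x$ is built from the subtree of descendants of $x$. The $2d$ random sets $L_x$ and $R_x$, for $x\in f^{-1}(y)$, are independent.
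\end{enumerate}

\subsection{A first step: the cubes do not overlap}

For $x\in f^{-1}(y)$ and $s\in\R^n$, let
\[
X_x(s)=\card\{w\in L_x\cap R_x\mid Df_xw\in s+Q\}
\]
be the number of cubes coming from $x$ that cover $s$.

\begin{lemma}\label{LemOverlap}
The measure $\rho\ud\Leb$ is $f$-invariant. Moreover, almost every $x$ with $\rho(x)>0$ satisfies
\begin{equation}\label{EqRho}
\rho(f(x))=\frac{\rho(x)}{|\det Df_x|},
\end{equation}
and, for each $s\in\R^n$, $X_x(s)\le1$ almost surely.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemOverlap}]
The expected number of points of $L_x$ in a Borel set is the volume of that set. Conditioning on $L_x$ and using (b), we get $\E X_x(s)=\rho(x)/|\det Df_x|$. Let $X(s)=\sum_{x\in f^{-1}(y)}X_x(s)$. By (c), $s\in R_y$ if and only if $X(s)\ge1$. Therefore
\begin{equation}\label{EqUnion}
\rho(y)=\Prob\big(X(s)\ge1\big)\le\E X(s)=\sum_{x\in f^{-1}(y)}\frac{\rho(x)}{|\det Df_x|}.
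\end{equation}
The right-hand side is the density of $f_*(\rho\ud\Leb)$, so both ends have the same integral. They are thus equal for almost every $y$, which is the invariance.

For such a $y$ and any $s$, equality in \eqref{EqUnion} means that $X(s)\le1$ almost surely. The variables $X_x(s)$, $x\in f^{-1}(y)$, are independent, so at most one of them has positive expectation. The sum in \eqref{EqUnion} therefore has at most one nonzero term, which gives \eqref{EqRho}. Finally, $f$ is a local diffeomorphism, so the preimage of the exceptional set of points $y$ is null.
\end{proof}

\subsection{Proof of Theorem~\ref{ThZero}: the density is zero}

The irrationality hypothesis enters through the following lemma.

\begin{lemma}\label{LemTile}
Let $S\subset\Z^n$ be finite and nonempty, and let $A\in GL_n(\R)$ be such that the entries of $A^{-1}$ are irrational. For $t\in[0,1)^n$, put
\[
S_t=\{v\in\Z^n\mid A(t+v)\in S+Q\}.
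\]
Then $\card S_t>\card S/|\det A|$ for a set of $t$ of positive measure.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemTile}]
The function $t\mapsto\card S_t$ is the periodization of the indicator function of $A^{-1}(S+Q)$. Its mean is $\card S/|\det A|$, so it is enough to show that it is not almost everywhere constant. Let $\xi$ be the first row of $A^{-1}$. For $j\ge1$, the Fourier coefficient of this function at $(j,0,\dots,0)$ is
\[
\frac1{|\det A|}\int_{S+Q}e^{-2\pi ij\langle\xi,z\rangle}\ud z
=\frac1{|\det A|}\ \prod_{l=1}^n\frac{\sin(\pi j\xi_l)}{\pi j\xi_l}\ \sum_{s\in S}e^{-2\pi i\langle j\xi,s\rangle}.
\]
The product never vanishes, because the $\xi_l$ are irrational. By Dirichlet's approximation theorem, we can choose $j\ge1$ with $j\xi$ as close to $\Z^n$ as we like. The sum is then close to $\card S$, so the coefficient is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThZero}]
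Say that a finite set $S\subset\Z^n$ is \emph{sparse at $y$} if $\card(S\cap R_y)\le1$ almost surely. Singletons are sparse, and by (b) every sparse set satisfies
\[
\rho(y)\card S=\E\card(S\cap R_y)\le1.
\]
We can thus define a Borel function $h:\T^n\to[0,1]$ by
\[
h(y)=\max\{\rho(y)\card S\mid S\text{ is sparse at }y\}.
\]

Let $x$ be a point with $\rho(x)>0$ at which the hypothesis of the theorem and the conclusions of Lemma~\ref{LemOverlap} hold. Put $y=f(x)$ and $A=Df_x$, and choose a nonempty set $S$, sparse at $y$, with $h(y)=\rho(y)\card S$. Almost surely, at most one $s\in S$ belongs to $R_y$, hence at most one has $X_x(s)\ne0$, and this one has $X_x(s)=1$. So almost surely
\[
\card\big(L_x\cap A^{-1}(S+Q)\cap R_x\big)\le\sum_{s\in S}X_x(s)\le1.
\]
When $L_x=t+\Z^n$, the set $L_x\cap A^{-1}(S+Q)$ is $t+S_t$. Since $L_x$ is independent of $R_x$, Fubini's theorem shows that for almost every $t$, the set $t+S_t$ almost surely meets $R_x$ at most once. By (b), $S_t$ is then sparse at $x$. Among these values of $t$ we choose one given by Lemma~\ref{LemTile}, and \eqref{EqRho} yields
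\[
h(x)\ge\rho(x)\card S_t>\frac{\rho(x)}{|\det A|}\card S=\rho(y)\card S=h(f(x)).
\]

Thus $h>h\circ f$ almost everywhere on $\{\rho>0\}$. But $\int(h-h\circ f)\,\rho\ud\Leb=0$, because $\rho\ud\Leb$ is invariant. Hence $\rho=0$ almost everywhere.
\end{proof}

\section{A local-global inequality for nonresonant maps}\label{SecLG}

We now compare the discretizations of $f$ with the random sets of Section~\ref{SecLin}. An upper bound is all we need, so the faces of the cubes require no attention.

\begin{theorem}\label{ThLG}
If $f\in\Loc^1(\T^n)$ is nonresonant, then for every $k\ge1$,
\[
\limsup_{N\to\infty}\tau^k(f_N)\le\int_{\T^n}\rho_k\ud\Leb.
\]
\end{theorem}

Identify $E_N$ with $\{1/N,\dots,N/N\}^n\subset[0,1]^n$. Seen from a point $x$ and magnified $N$ times, the grid is $-Nx+\Z^n$. This leads us to the map
\[
\Phi_N:E_N\to[0,1]^n\times\U,\qquad \Phi_N(y)=\Big(y,\big(-N\psi_\omega(y)\big)_\omega\Big).
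\]
Let $\mu_N$ be the image under $\Phi_N$ of the uniform probability measure on $E_N$. The only estimate we use is Taylor's formula: for each word $\omega$, as $N\to\infty$,
\begin{equation}\label{EqTaylor}
N\big(\psi_\omega(x+v/N)-\psi_\omega(x)\big)=D\psi_\omega(x)v+o(1),
\end{equation}
uniformly for $x$ and $v$ in bounded sets.

\begin{lemma}[Equidistribution]\label{LemEqui}
If $f$ is nonresonant, then $\mu_N$ converges weakly to $\Leb\otimes\Prob$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemEqui}]
Let $\mu$ be a limit point of $(\mu_N)$. Its first marginal is $\Leb$; let $\mu_y$ be its conditional measures on $\U$. Let $e_1$ be the first basis vector, and consider the continuous maps
\[
\theta(y)=\big(D\psi_\omega(y)e_1\big)_\omega\in\U,\qquad \Theta(y,u)=\big(y,u-\theta(y)\big).
\]
By \eqref{EqTaylor}, the distance from $\Phi_N(y+e_1/N)$ to $\Theta(\Phi_N(y))$ tends to $0$ uniformly in $y$. Translating $\{1/N,\dots,N/N\}^n$ by $e_1/N$ changes only a proportion $1/N$ of its points. Hence $\mu$ is $\Theta$-invariant, and for almost every $y$ the measure $\mu_y$ is invariant under translation by $\theta(y)$.

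The characters of $\U$ are the maps $u\mapsto\exp\big(2\pi i\sum_\omega\langle m_\omega,u_\omega\rangle\big)$, with finitely many nonzero $m_\omega\in\Z^n$. If $y$ is not resonant, no nontrivial character equals $1$ at $\theta(y)$. So for almost every $y$ all the nontrivial Fourier coefficients of $\mu_y$ vanish, that is, $\mu_y=\Prob$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThLG}]
By (a), the set $F=\{(y,u)\in[0,1]^n\times\U\mid 0\in R_y^k\}$ is closed. Its measure for $\Leb\otimes\Prob$ is $\int\rho_k\ud\Leb$. We claim that if $y=y(N)\in f_N^k(E_N)$ and $\Phi_N(y)$ converges along a sequence of integers $N\to\infty$, then the limit lies in $F$.

Choose grid points $z_0=y,z_1,\dots,z_k$ with $f_N(z_j)=z_{j-1}$. Then $f(z_j)=z_{j-1}+q_j/N$ in $\T^n$, for some $q_j\in Q$. We can therefore choose, one after the other, letters $i_j$ and representatives $z_j\in\frac1N\Z^n$ such that
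\[
z_j=\psi_{i_j}(z_{j-1}+q_j/N).
\]
Put $x_0=y$, $x_j=\psi_{i_j}(x_{j-1})$ and $w_j=N(z_j-x_j)$. Then $w_0=0$ and $w_j\in-Nx_j+\Z^n$. By \eqref{EqTaylor} and induction on $j$, the $w_j$ are bounded as $N\to\infty$ and
\[
w_j=Df_{x_j}^{-1}(w_{j-1}+q_j)+o(1).
\]
Pass to a subsequence on which the word $i_1\dots i_k$ is constant and the $w_j$ and $q_j$ converge. In the limit we obtain a chain of length $k$ starting at $0$, which proves the claim.

By compactness, any closed neighbourhood $F'$ of $F$ thus contains $\Phi_N(f_N^k(E_N))$ for all large $N$. Lemma~\ref{LemEqui} and the portmanteau theorem give
\[
\limsup_{N\to\infty}\tau^k(f_N)\le\limsup_{N\to\infty}\mu_N(F')\le(\Leb\otimes\Prob)(F').
\]
We conclude by letting $F'$ decrease to $F$.
\end{proof}

\section{Nonresonance of generic maps}\label{SecGen}

In this section $\mathcal X$ is either $\Loc^r(\T^n)$ with $n\ge1$, or $\Diff^r(\T^n,\Leb)$ with $n\ge2$. We set $G=GL_n(\R)$ in the first case and $G=SL_n(\R)$ in the second.

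\begin{theorem}\label{ThGen}
A generic $f\in\mathcal X$ is nonresonant.
\end{theorem}

The idea is to perturb $f$ near a deepest vertex of a relation \eqref{EqRes}, and then to apply Fubini's theorem, as in the usual parametric transversality argument. Periodic points are removed by the same perturbation.

Call a pair $(f,x)$ \emph{$k$-simple} if $f(x),\dots,f^k(x)$ are distinct. Call it \emph{$k$-bad} if it is $k$-simple and
\begin{enumerate}[(i)]
\item either $f^k(x)=x$;
\item or the point $f^k(x)$ satisfies a relation \eqref{EqRes} that involves only vertices of depth at most $k$, and in which the vertex $x$ of depth $k$ has $m_x\ne0$.
\end{enumerate}

\begin{lemma}\label{LemBad}
Let $k\ge1$. For a generic $f\in\mathcal X$, the set of $x$ such that $(f,x)$ is $k$-bad is null.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemBad}]
\emph{Localization.} Let $(f_0,x_0)$ be $k$-simple. Choose successively a small closed ball $U$ centred at $x_0$, open balls $V'\Subset V$ centred at $f_0(x_0)$, a closed ball $B\subset U$ centred at $x_0$, and a $C^1$-open neighbourhood $\mathcal N$ of $f_0$ in $\mathcal X$, so that for every $f\in\mathcal N$:
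\begin{equation}\label{EqBox}
\begin{gathered}
f^k\text{ is injective on }U,\qquad f(U),\dots,f^k(U)\text{ are pairwise disjoint},\\
f(B)\subset V',\qquad \overline V\subset f(\operatorname{Int}U).
\end{gathered}
\end{equation}
The $C^1$ topology has a countable basis, so countably many sets $\mathcal N\times B$ cover all the $k$-simple pairs. It therefore suffices to show that
\[
\mathcal G=\big\{f\in\mathcal N\mid (f,x)\text{ is $k$-bad for only a null set of }x\in B\big\}
\]
is a dense $G_\delta$ subset of $\mathcal N$ for the $C^r$ topology.

Condition (i) is closed in $\mathcal N\times B$, and so is condition (ii) once a bound is imposed on the integer coefficients. The bad pairs thus form a countable union of closed sets $\mathcal Z$. For each of them, $f\mapsto\Leb\{x\in B\mid(f,x)\in\mathcal Z\}$ is upper semicontinuous, so its zero set is a $G_\delta$. Hence $\mathcal G$ is a $G_\delta$, and it remains to prove that it is dense.
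\smallskip

\emph{The perturbation.} Fix $f\in\mathcal N$ and regard $V$ as a ball of $\R^n$. Let $T$ be an affine map close to the identity, with linear part in $G$. There is a $C^\infty$ diffeomorphism $g_T$ supported in $V$, equal to $T$ on $V'$, conservative if $G=SL_n(\R)$, which depends smoothly on $T$ and is the identity when $T$ is.\footnote{Write $T$ as the time-one map of a small affine vector field $Y$, and let $\chi$ be a bump function supported in $V$ and equal to $1$ near $\overline{V'}$. Take for $g_T$ the time-one map of $\chi Y$. In the conservative case $Y$ is divergence free, so $\iota_Y\mathrm{vol}=\mathrm d\alpha$ for a form $\alpha$ depending linearly on $Y$; use instead the vector field $\widetilde Y$ defined by $\iota_{\widetilde Y}\mathrm{vol}=\mathrm d(\chi\alpha)$.} Define
\[
f_T=g_T\circ f\ \text{ on }U,\qquad f_T=f\ \text{ outside }U.
\]
By \eqref{EqBox} the two formulas agree near $\partial U$, and if $f$ is a diffeomorphism then $f_T=g_T\circ f$ everywhere. So $f_T\in\mathcal X$, and $f_T\to f$ in the $C^r$ topology as $T$ tends to the identity. From now on $T$ ranges over a neighbourhood of the identity on which $f_T\in\mathcal N$.
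\smallskip

\emph{A given point is rarely bad.} Fix $x\in B$ and use the coordinates $(p,M)\in\R^n\times G$ given by $T(z)=p+M(z-f(x))$. Thus $f_T(x)=p$ and $D(f_T)_x=M\,Df_x$. Consider the tree of $y=f_T^k(x)$ for the map $f_T$. By \eqref{EqBox} applied to $f_T$, the only vertex of depth at most $k$ that lies in $U$ is the vertex $x$ of depth $k$. Each of the others is thus also a vertex of the tree of $y$ for $f$, with the same matrix $J$. For the same reason,
\[
y=f^{k-1}(p)\qquad\text{and}\qquad J_x=Df_x^{-1}\,M^{-1}\,(Df^{k-1}_p)^{-1}.
\]

Condition (i) for $(f_T,x)$ reads $f^{k-1}(p)=x$, and holds for only finitely many $p$. Now fix $p$. Let $\Gamma$ be the countable subgroup of $\R$ generated by $1$ and by the entries of the matrices $J$ in the tree of $f^{k-1}(p)$ for $f$; it does not depend on $M$. Condition (ii) implies $\langle m_x,J_xe\rangle\in\Gamma$. Hence $M$ solves one of countably many equations
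\[
\langle a,M^{-1}b\rangle=c,\qquad a,b\in\R^n\setminus\{0\},\quad c\in\R.
\]
The group $G$ acts transitively on $\R^n\setminus\{0\}$, so $M\mapsto M^{-1}b$ is a submersion, and each equation defines a null subset of $G$.

We have shown that for each $x\in B$, the pair $(f_T,x)$ is $k$-bad for only a null set of $T$. By Fubini's theorem, $f_T\in\mathcal G$ for almost every $T$. Thus $f$ lies in the closure of $\mathcal G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThGen}]
A generic $f$ satisfies the conclusion of Lemma~\ref{LemBad} for all $k$. If $x$ has minimal period $k$, then $(f,x)$ is $k$-bad, so the periodic points form a null set. Let $y$ be resonant and not periodic. In a relation \eqref{EqRes} for $y$, choose a vertex $x$ with $m_x\ne0$ of maximal depth $k$. The points $f(x),\dots,f^k(x)=y$ are distinct because $y$ is not periodic, so $(f,x)$ is $k$-bad. Such points $y$ therefore lie in a countable union of $C^1$ images of null sets, which is null.
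\end{proof}

\section{Asymptotic rate of injectivity of a generic map}\label{SecEnd}

\begin{proof}[Proof of Theorems~\ref{ThA} and \ref{ThB}]
Let $f$ be nonresonant. A rational entry of $Df_x^{-1}$ would make $f(x)$ resonant, so the hypothesis of Theorem~\ref{ThZero} holds. By Theorem~\ref{ThLG}, dominated convergence and Theorem~\ref{ThZero},
\[
\tau^\infty(f)\le\lim_{k\to\infty}\int_{\T^n}\rho_k\ud\Leb=\int_{\T^n}\rho\ud\Leb=0.
\]
This is Theorem~\ref{ThB}. Together with Theorem~\ref{ThGen} and \eqref{EqRec}, it gives Theorem~\ref{ThA}.
\end{proof}

\begin{remark}
The same proof shows that for every $\varepsilon>0$, the inequality $\tau^\infty\le\varepsilon$ holds on an open and dense subset of $\mathcal X$. Let $f$ be nonresonant, and let $g^{(N)}\to f$ in the $C^1$ topology along a sequence of integers $N\to\infty$. The inverse branches of $g^{(N)}$ can be chosen to converge to those of $f$, in the $C^1$ sense on compact sets. So \eqref{EqTaylor} remains true with the branches of $g^{(N)}$ on its left-hand side. Using these branches in the definitions of $\Phi_N$, $z_j$ and $x_j$, the arguments of Section~\ref{SecLG} give
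\[
\limsup_{N\to\infty}\tau^k\big((g^{(N)})_N\big)\le\int_{\T^n}\rho_k\ud\Leb.
\]
Choose $k$ so that this integral is less than $\varepsilon$. It follows that there are an integer $N_0$ and a $C^1$-neighbourhood of $f$ on which $\tau^k(g_N)<\varepsilon$ for all $N\ge N_0$. Nonresonant maps are dense by Theorem~\ref{ThGen}, and the claim follows.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AB}
A.~Avila and J.~Bochi, \emph{A generic $C^1$ map has no absolutely continuous invariant probability measure}, Nonlinearity \textbf{19} (2006), 2717--2725.

\bibitem{BLPS}
I.~Benjamini, R.~Lyons, Y.~Peres and O.~Schramm, \emph{Group-invariant percolation on graphs}, Geom. Funct. Anal. \textbf{9} (1999), 29--66.

\bibitem{DV}
P.~Diamond and I.~Vladimirov, \emph{Set-valued Markov chains and negative semitrajectories of discretized dynamical systems}, J. Nonlinear Sci. \textbf{12} (2002), 113--141.

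\bibitem{F}
P.~P. Flockermann, \emph{Discretizations of expanding maps}, Ph.D. thesis, ETH Z\"urich, 2002.

\bibitem{G16}
P.-A. Guih\'eneuf, \emph{Discretizations of isometries}, arXiv:1510.00722.

\bibitem{G19}
P.-A. Guih\'eneuf, \emph{Degree of recurrence of generic diffeomorphisms}, Discrete Analysis 2019:1, 43~pp., arXiv:1510.00723.

\bibitem{K}
M.~N. Kolountzakis, \emph{The study of translational tiling with Fourier analysis}, in: Fourier Analysis and Convexity, Birkh\"auser, 2004, arXiv:math/0304005.

\bibitem{V}
I.~G. Vladimirov, \emph{Quantized linear systems on integer lattices: a frequency-based approach}, CADSEM Reports 96--032 and 96--033, Deakin University, 1996, arXiv:1501.04237.

\end{thebibliography}

\end{document}
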